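\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Shock formation near static elastic balls]{Shock formation near static elastic balls in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

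\begin{abstract}
We prove that, for a generic elastic material, a static self-gravitating ball in general
relativity has perturbations, arbitrarily small in every $C^k$ norm, that form a shock in
finite time. The ball may be linearly stable, and its gravitational field may be strong.
\end{abstract}

\maketitle

\section{Introduction}

A solid planet or star vibrates when it is disturbed. If the equilibrium is stable, then
linear theory predicts that the motion stays smooth forever. Whether the nonlinear equations
agree is the first question to settle in any long time theory of gravitating bodies.

The local theory is in place. Andersson and Oliynyk \cite{AO} solved the transmission problem
created by the jump of the density at the surface, and with Schmidt \cite{AOS} they used this to
construct dynamical elastic bodies in general relativity. Static bodies were constructed in
\cite{ABS,Park}, and their radial modes are studied in \cite{ANPR,KSZ}. The question of global
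behavior is raised in \cite[\S 5.2]{WP}. For stiff fluid balls of small mass, Fournodavlos and
Schlue \cite{FS} proved linear stability and conjectured global existence for small radial
perturbations. Makino \cite{Mak} followed small oscillations of gaseous stars over long finite
times. Nonlinear instability of stiff fluid balls is known in the presence of a growing mode
\cite{HM}; see \cite{HX} for when liquid balls have such modes. Global motions of Newtonian
elastic balls that expand forever are constructed in \cite{JL}. None of these works decides
whether small perturbations of a linearly stable static body remain smooth.

The classical results on shock formation do not decide it either. Small data break down for a
homogeneous string \cite{KM,Lax} and for fluids filling all of space \cite{Chr,John,KWYY}, and
shocks form in plane symmetric spacetimes \cite{RS}. In a ball, however, a smooth wave of
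amplitude $\ep$ crosses the body about $1/\ep$ times before the nonlinearity is felt. It changes
sign at the center and at the surface, and it is dispersed by the lower order terms, so there is
no reason for steepening to accumulate. Recent results on confined, dispersive, quasi-linear
waves, such as \cite{KeMo,LMMT}, give large but finite growth of Sobolev norms.
We show here that, for a generic material, there is blow-up.

We work in spherical symmetry. In comoving coordinates, the metric inside the body is
\[
g=-N^2dt^2+A^2dx^2+x^2B^2d\Omega^2,
\]
where $x\in[0,1]$ is the material radius. We regard $N,A,B$ as even functions of $x\in[-1,1]$,
and regularity requires $A=B$ at $x=0$. The functions $A$ and $B$ are the radial and tangential
stretches. A material is specified by its proper energy density $\rho(x,A,B)$, and the radial and
tangential pressures are
\[
p=-\rho-A\rho_A,\qquad q=-\rho-\tfrac12B\rho_B .
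\]
We let $\Lc$ be the Fr\'echet space of \emph{laws}, that is, of smooth functions $\rho$ on
$[-1,1]\times(0,\infty)^2$ that are even in $x$ and satisfy $p=q$ on $\Dc=\{x=0,\ A=B\}$. In the
orthonormal comoving frame, the Einstein-elastic equations are
\begin{align}
G_{ab}&=8\pi\operatorname{diag}(\rho,p,q,q) &&\text{for $|x|\le1$},\label{ein}\\
p&=0,\quad N=1 &&\text{at $x=1$}.\label{bc}
\end{align}
Thus $t$ is proper time at the surface. Outside the body, the metric is Schwarzschild. We set
\[
R=xB,\qquad U=R_t/N,\qquad \Gamma=R_x/A,\qquad 1-2m/R=\Gamma^2-U^2 .
\]
Initial data are triples $(A,B,U)$ that satisfy the constraint $m_x=4\pi R^2\rho R_x$. They are
\emph{compatible} if $p$ and all of its formal time derivatives vanish at $x=1$.

A \emph{static ball} is a smooth, time independent solution with $R_x>0$, $2m/R<1$,
\[
\rho+p>0\quad\text{and}\quad c^2:=-\frac{Ap_A}{\rho+p}>0 .
\]
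Here $c$ is the radial speed of sound. The ball is \emph{non-degenerate} if zero is not a frequency
of its radial modes. In particular, a ball whose radial frequencies are all real and non-zero is
non-degenerate. We show in Section \ref{modes} that a non-degenerate static ball of a law $\rho_0$
continues to static balls $(A_\rho,B_\rho,N_\rho)$ for all $\rho$ in a neighborhood of $\rho_0$.

\begin{thm}\label{main}
Suppose that $\rho_0\in\Lc$ has a non-degenerate static ball. Then there exist an open
neighborhood $\Uc\subset\Lc$ of $\rho_0$ and a dense $G_\delta$ subset of $\Uc$ whose elements $\rho$
have the following property. For every $k\in\Zbb_{\ge0}$ and $\ep>0$, there is a non-empty open set of
smooth compatible data with
\[
\norm{(A,B,U)-(A_\rho,B_\rho,0)}_{C^k}<\ep
\]
for which the maximal smooth solution of \eqref{ein}-\eqref{bc} has a finite life span $T$. Moreover,
on $[0,T)\times[-1,1]$,
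\begin{enumerate}
\item[(i)] the functions $A$, $B$, $N$, $U$ and $m/R^3$ stay within $\ep$ of their static values, and
\item[(ii)] the spacetime gradient of the energy density is unbounded, although it is bounded in a
neighborhood of the center.
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{proof}. Its mechanism is that a small vibration of the
ball compresses a second, much smaller wave until that wave breaks. There are three steps.

First, we change the law slightly so that it has a small, exactly time-periodic solution with an
attracting closed sound ray. We do this by reading the material off from the Einstein tensor of an
approximate solution, in the spirit of Synge's g-method \cite{Synge}. That attracting rays produce
exponential blue shifts is known for linear waves in periodically moving domains \cite{CK,LP}, and a
related transport mechanism drives the growth in \cite{LMMT}.

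Second, we place a pulse on the ray. The periodic solution may have other instabilities that grow faster
than the pulse. We show that there are only finitely many, and we remove them by a topological
argument of the kind used in \cite{CMM}.

Third, we follow the pulse through its many passages across the center. This is the main difficulty,
since focusing there loses a derivative and makes the gradient of the solution large long before
the pulse breaks. We reduce the equations to one transport equation that is regular at the center, and we use Lax's
Riccati equation \cite{Lax} away from it. A pulse of slope $a$ and width $h$ steepens by
$a\log(1/h)$ on its way in, which is the logarithm familiar from \cite{John}, and the steepening
is undone on its way out. The pulse breaks during the first passage in which this quantity exceeds a threshold.

\begin{rem}
$\;$
\begin{itemize}
\item[(i)] The theorem implies that no open condition on the law and the ball, such as linear
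stability, weak gravity, causality or the strict dominant energy condition, can guarantee global
regularity for small smooth data. By conclusion (i), the curvature stays bounded and no trapped sphere forms.
\item[(ii)] Linearly stable examples are obtained by multiplying a homogeneous isotropic law, having a relaxed
state with positive density and moduli, by a small constant. This amounts to making the gravitational constant small, and
the argument of Section \ref{modes} continues the relaxed ball.
\item[(iii)] Every $O(3)$-invariant energy density $\rho(X,H)$ in the sense of \cite{BS} and
\cite[\S5]{AO} restricts to an element of $\Lc$, and this restriction is onto. Indeed, let
$\mathsf d=A^{-2}-B^{-2}$. After a partition of unity, Whitney's theorem on even functions writes each
law as a smooth function of $x^2$, $\operatorname{tr}H$, $\mathsf d^2$, $\mathsf d^3$ and $x^2\mathsf d$,
which are restrictions of invariant polynomials. By the open mapping theorem, Theorem \ref{main} also
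holds for generic $\rho(X,H)$.
\end{itemize}
\end{rem}

\section{Preliminaries}

\subsection{Notation}
The subscripts $t$ and $x$ denote total derivatives of fields. Subscripts such as $A,B,F,R$ denote partial
derivatives of constitutive functions. A dot marks a linearized quantity. The even and odd parts of a
function $f(x)$ are $f_e$ and $f_o$.

\subsection{The field equations}
Let $\beta=(1-2m/R)^{1/2}$, and write $U=\beta\sinh\chi$ and $\Gamma=\beta\cosh\chi$. Where $\Gamma>|U|$, the
equations \eqref{ein} are equivalent to the Misner-Sharp system \cite{MS}, with anisotropic pressure,
\begin{gather}
R_x=A\Gamma,\qquad m_x=4\pi R^2\rho R_x,\label{con}\\
(\rho+p)N_x/N=-p_x-2(p-q)R_x/R,\label{lapse}\\
A_t=N\chi_x+\frac{NAU}{\beta^2}\Bigl(\frac m{R^2}-4\pi R\rho\Bigr),\qquad
\chi_t=\frac{N_x}A-\frac{N\Gamma}{\beta^2}\Bigl(\frac m{R^2}+4\pi Rp\Bigr),\label{ev1}\\
R_t=NU,\qquad m_t=-4\pi R^2pNU.\label{ev2}
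\end{gather}
Suppose that \eqref{con}-\eqref{lapse} hold at one instant, and use \eqref{ev1}-\eqref{ev2} to define
formal time derivatives. The chain rule gives
\begin{equation}\label{ids}
U_x=\Gamma A_t/N,\qquad \Gamma_t=UN_x/A,\qquad U_t=\Gamma N_x/A-N(m/R^2+4\pi Rp).
\end{equation}
Hence $(NU)_x=(A\Gamma)_t$, and
\[
(R^2\rho A\Gamma)_t+(R^2pNU)_x=R^2NU\bigl[(\rho+p)N_x/N+p_x+2(p-q)R_x/R\bigr]=0 .
\]
That is, the formal time derivatives solve the linearization of \eqref{con}.

We will also need a symmetric form of the equations. Regard $e=R^2A\rho$ as a function of $(x,A,R)$,
put $F=R^2p=-e_A$, and regard $E=e+AF$ as a function of $(x,F,R)$. Then $E_F=A$ and $E_R=e_R=-2RAq$.
For $x\ne0$, equations \eqref{lapse} and \eqref{ids} yield
\begin{equation}\label{sym}
\mathsf aF_t+U_x-\Gamma UE_{FR}=0,\qquad
\mathsf bU_t+F_x+\Gamma E_R+\frac E\Gamma\Bigl(\frac m{R^2}+\frac{4\pi F}R\Bigr)=0,
\end{equation}
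where $\mathsf a=-\Gamma E_{FF}/N$ and $\mathsf b=E/(N\Gamma)$. The characteristic speeds are $\pm\lambda$, with
\[
\lambda=(\mathsf{ab})^{-1/2}=Nc/A .
\]

\subsection{Reduction to a transport equation}
Let $M=m/x^3$. All constitutive functions below are considered near the static ball of $\rho_0$, and they depend
continuously on $\rho$. Let $\Ic^2$ be the set of quadratic forms in $(x,A-B,\chi)$ whose coefficients are
smooth functions of $x$ and the undifferentiated fields. For example, $\Gamma-1\in\Ic^2$, and so by \eqref{con},
\begin{equation}\label{Bx}
xB_x\equiv A-B \mod \Ic^2 .
\end{equation}

Given a function $f(x,A,B)$ that is even in $x$, a \emph{normalized primitive} of $f$ is an even function
$\Pi(x,A,B)$ such that $\Pi_A=f$, $\Pi_B=2f$ on $\Dc$, and $\Pi=0$ on $\{x=1,\ p=0\}$. One is obtained by adding a
function of $(x^2,B)$ to any even primitive. By \eqref{Bx},
\begin{equation}\label{prim}
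x\Pi_x\equiv f\,\bigl(xA_x+2(A-B)\bigr) \mod\Ic^2 .
\end{equation}
Let $\Pi$ and $\Sigma$ be normalized primitives of $c^2/A$ and $c/A$. We write
\[
N=e^{\Pi+\ell},\qquad \lambda=e^\ell\lambda_0,\qquad Y=(B,M),\qquad V=(\Sigma,\chi,Y),
\]
and we use $\Sigma$ as a variable in place of $A$.

\begin{lem}\label{struct}
There exist functions $f_0,f_1,f_2\in\Ic^2$ of $(x,V)$ such that \eqref{lapse}, \eqref{ev1} and \eqref{bc} take the form
\begin{gather}
x\ell_x=f_0,\qquad \ell(t,1)=0,\qquad \Sigma(t,1)=0,\label{ell}\\
x\Sigma_t=\lambda(x\chi_x+2\chi+f_1),\qquad x\chi_t=\lambda(x\Sigma_x+f_2).\label{red}
\end{gather}
\end{lem}
\begin{proof}
On $\Dc$ we have $\rho_B=2\rho_A$, and therefore $p_B=-\rho_B-A\rho_{AB}=2q_A$. Also
$p-q\equiv(p_A-q_A)(A-B)$ modulo $\Ic^2$. Using \eqref{Bx}, we get
\[
xp_x+2(p-q)A\Gamma/B\equiv p_A\bigl(xA_x+2(A-B)\bigr).
\]
So \eqref{lapse} and \eqref{prim} give $x(\log N)_x\equiv x\Pi_x\equiv c\,x\Sigma_x$. This proves the equation for $\ell$
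and, since $x(m/R^2+4\pi Rp)\in\Ic^2$, the one for $\chi$. Finally,
$x\Sigma_t=(c/A)xA_t+\Sigma_BNU$, where $xA_t/N\equiv x\chi_x$ and $\Sigma_BU\equiv2c\chi/A$.
\end{proof}

Our basic unknown is the single function
\[
w=x\chi_x+2\chi-(x\Sigma)_x,\qquad -1\le x\le1 .
\]
It determines $\Sigma$ and $\chi$ by
\begin{equation}\label{recov}
\Sigma(x)=-\int_0^1w_e(\sigma x)\,d\sigma,\qquad \chi(x)=\int_0^1\sigma w_o(\sigma x)\,d\sigma .
\end{equation}
Then \eqref{con} determines $Y$, see Appendix \ref{calc}, and $\ell=-\int_x^1f_0\,dy/y$. We fix a small
neighborhood $\Oc$ of the curve $(x,V,\ell)$ of the static ball of $\rho_0$, and call $w\in C^1$ \emph{admissible}
if its curve $(x,V,\ell)$ lies in $\Oc$. Solutions are always understood to be admissible. We put
\[
D=\partial_t+\lambda\partial_x,\qquad \Xi=(x,\,A-B,\,\chi,\,xV_x).
\]
The vector $\Xi$ vanishes at $x=0$. It is a smooth function of $(x,V(x),w(x),w(-x))$, by \eqref{con} and because
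$x\Sigma_x=-w_e-\Sigma$ and $x\chi_x=w_o-2\chi$. From \eqref{red}, we obtain
\begin{equation}\label{weq}
Dw=-\lambda_x(w+\Sigma)+\bigl(\lambda(f_2-f_1)\bigr)_x+\frac{\lambda f_2}x=\frac1x\Qc(x,V,\ell)[\Xi,\Xi],
\end{equation}
where $\Qc$ is a quadratic form with smooth coefficients. The condition $\Sigma(t,1)=0$ says that
$\int_{-1}^1w\,dx=0$. By \eqref{red}, it is preserved exactly when
\begin{equation}\label{wbc}
w(t,-1)-w(t,1)=2f_1(1,V(t,1)).
\end{equation}

Conversely, \eqref{weq} implies \eqref{red} because $(\Sigma,\chi)\mapsto w$ is injective. The true and the formal time derivatives
of $Y$ then solve the same linearized constraints, so they agree by the uniqueness in Appendix \ref{calc}. This gives
\eqref{ev2} and \eqref{ev1}. Thus \eqref{weq}-\eqref{wbc}, with $\int w\,dx=0$, is equivalent to \eqref{ein}-\eqref{bc}.

Differentiating \eqref{wbc} in time and using that $\lambda$ is even, we get relations
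\begin{equation}\label{compat}
\partial_x^jw(-1)-\partial_x^jw(1)=\mathcal B_j\bigl(V(1),(\partial_x^iw(\pm1))_{i<j}\bigr),\qquad j\ge0,
\end{equation}
with smooth $\mathcal B_j$. We say that $w$ is \emph{$k$-compatible} if $\int w\,dx=0$ and \eqref{compat} holds for $j\le k$,
and we write these conditions as $\Cc_k(\rho,w)=0\in\Rbb^{k+2}$. Smooth data are compatible when they are $k$-compatible for all $k$.
The next three results are proved in Appendices \ref{calc} and \ref{local}.

\begin{prop}\label{lwp}
Let $k\ge3$. Admissible, $(k-1)$-compatible data in $W^{k,\infty}$ have a unique maximal solution of
\eqref{weq}-\eqref{wbc}, locally in $W^{k,\infty}$ on $[0,T)\times[-1,1]$. It is smooth if the data are smooth and compatible. If
$T<\infty$, then $\norm{w(t)}_{C^1}$ is unbounded or $(x,V,\ell)$ leaves every compact subset of $\Oc$. On compact subintervals of $[0,T)$, the
solution persists and varies continuously in $C^2$ when the law and the data are varied.
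\end{prop}

Let $X$ be the space of continuous functions on $\Rbb/2\Zbb$ modulo constants. To compare $w$ with a fixed smooth $\bar w$, both of integral zero, we write
\[
u=w-\bar w,\qquad v=(V-\bar V,\ell-\bar\ell),\qquad Z=\norm z_{L^\infty},
\]
where $z\in X$ is the primitive of $u$ with mean zero. A bar always means evaluation at $\bar w$.

\begin{lem}\label{point}
Let $I=[-|x|,|x|]$. Then
\begin{gather*}
|(V-\bar V)(x)|\le C\min\bigl(Z/|x|,\norm u_{L^\infty(I)}\bigr),\qquad |(\Xi-\bar\Xi)(x)|\le C\norm u_{L^\infty(I)},\\
|(\ell-\bar\ell)(x)|\le C\int_{|x|}^1\Bigl(|V-\bar V|+\frac{|A-B-\bar A+\bar B|^2+|\chi-\bar\chi|^2}y\Bigr)dy .
\end{gather*}
In particular, $|v|\le C\min(1,Z/|x|)$. If $\norm u_{L^\infty(I)}\le1$, then $|(\Xi-\bar\Xi)_x(x)|\le C\norm u_{C^1(I)}$.
\end{lem}

\begin{lem}\label{data}
Let $k\ge3$, and let $w\in C^k$ be $k$-compatible for the law $\rho$.
\begin{enumerate}
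\item[(i)] The differential $d_w\Cc_k$ is onto, and the primitives of the elements of its kernel are dense in $X$.
\item[(ii)] Each $C^k$ neighborhood of $w$ contains smooth compatible data for every law close enough to $\rho$.
\end{enumerate}
\end{lem}

\subsection{Riccati equations}
Let $r=\chi-\Sigma$ and $s=\chi+\Sigma$. A prime on a field denotes $\lambda^{-1}D$, that is, the derivative with respect to $x$ along a
characteristic. In this subsection, $g$ and $b$, with or without indices, are smooth functions of $(x,r,s,Y)$. By \eqref{con},
\eqref{ev2} and \eqref{red},
\begin{equation}\label{riem}
r'=g/x,\qquad s'=2s_x+b/x,\qquad Y_x=b/x,\qquad Y_t=\lambda b/x .
\end{equation}
We define
\[
\alpha=\partial_r\log\lambda_0=-\partial_s\log\lambda_0,\qquad \Theta=AB\sqrt{(\rho+p)/c}.
\]
The following identity, proved in Appendix \ref{transp}, expresses the conservation of wave action.

\begin{lem}\label{action}
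Along any solution, and for $x\ne0$, the linearization of $Dr=\lambda g/x$ has the form
\[
D\dot r=-\bigl(\lambda_x+D\log|x\Theta|\bigr)\dot r+\text{a linear combination of $\dot s,\dot Y,\dot\ell$}.
\]
Equivalently, $\partial_r(\lambda g/x)-\lambda\alpha r_x=-\lambda_x-D\log|x\Theta|$.
\end{lem}

\begin{lem}\label{ricc}
There exists a smooth function $H(x,V)$ such that $W=\lambda_0\Theta w+H$ satisfies
\begin{equation}\label{Weq}
xW'=\Pc(x,V,W),\qquad x(W_x)'=\Pc_1W_x+\Pc_2/x\qquad(x\ne0).
\end{equation}
Here $\Pc$ is a quadratic polynomial in $W$ with smooth coefficients, the leading one being $-\alpha/(\lambda_0\Theta)$, and
$\Pc_1,\Pc_2$ are smooth functions of $(x,V,W,\Xi)$. Along any solution,
\begin{equation}\label{coef}
\Pc_W/x=(\log\lambda_0)'-2\lambda_x/\lambda,\qquad \Pc_1/x=(\log\lambda_0)'-3\lambda_x/\lambda .
\end{equation}
\end{lem}
\begin{proof}
Differentiating $Dr=\lambda g/x$ in $x$ and applying Lemma \ref{action}, we find
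\[
(x\Theta r_x)'=(\alpha r_x-2\lambda_x/\lambda)\,x\Theta r_x+b_1s_x+b_2/x .
\]
By \eqref{ell} and \eqref{riem}, $\lambda_x/\lambda=\alpha(r_x-s_x)+b/x$ and $(\log\lambda_0)'=-2\alpha s_x+b/x$. Therefore
\[
2\lambda_x/\lambda=2\alpha r_x+(\log\lambda_0)'+b_3/x ,
\]
and $W_0=\lambda_0\Theta xr_x$ satisfies $W_0'=-(\alpha r_x+b_3/x)W_0+\lambda_0b_1s_x+b/x$. Choose $H_0$ with
$2\partial_sH_0=\lambda_0b_1$, so that $H_0'=\lambda_0b_1s_x+b/x$, and put $W=W_0-H_0$. This has the stated form because
$w=xr_x+2\chi-\Sigma$, and
\[
xW'=-\frac{\alpha}{\lambda_0\Theta}(W+H_0)^2-b_3(W+H_0)+b_4=:\Pc .
\]
Thus $\Pc_W/x=-2\alpha r_x-b_3/x$, which is the first identity in \eqref{coef}. The statements about $W_x$ follow from
$(W_x)'=(W')_x+(\lambda_x/\lambda)(W'-W_x)$.
\end{proof}

\section{Time-periodic solutions}

We identify $x=1$ with $x=-1$, so that characteristics, the integral curves of $D$, continue indefinitely. The portion of a
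characteristic from $x=-1$ to $x=1$ is called a \emph{pass}. It represents a sound ray that travels from the surface
to the center and back. For a solution of period $\tau$, a characteristic is \emph{closed} if it closes up modulo $\tau$. It is then
\emph{attracting} if $\oint\lambda_x\,dt<0$.

\begin{prop}\label{per}
Let $k\ge3$ and $\ep>0$. For a dense set of $\rho\in\Uc$, there is a smooth time-periodic solution $\bar w$ that stays within
$\ep$ of the static one in $C^k$, has $\bar\alpha(t,0)\ne0$ for all $t$, and has an attracting closed characteristic.
\end{prop}

The proof occupies this section. We start from any $\rho\in\Uc$ and make a finite number of arbitrarily small changes.

\subsection{Radial modes}\label{modes}
At a static ball, the linearization of \eqref{red} is $\dot\Sigma_t=\Ls_1\dot\chi$, $\dot\chi_t=\Ls_2\dot\Sigma$, with $\dot\Sigma(1)=0$. Here
\[
\Ls_1\psi=\lambda(\psi_x+2\psi/x)+xb(x)\psi
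\]
with $b$ smooth and even, and an integrating factor shows that $\Ls_1$ is a bijection from smooth odd to smooth even functions.
By \eqref{ev2} and \eqref{ids}, the solution of the linearized constraints with $\dot\Sigma=\Ls_1\psi$ is
\begin{equation}\label{disp}
\dot R=\xi:=N\beta\psi,\qquad \dot m=-4\pi R^2p\,\xi,\qquad \dot A=N(\xi/N)_x/\beta .
\end{equation}
The squared frequencies are the eigenvalues of $\Ls=-\Ls_2\Ls_1$ under the Robin condition $\Ls_1\psi(1)=0$. Since $f_2\in\Ic^2$,
parity and \eqref{disp} give
\[
\Ls\psi=-\lambda^2(\psi_{xx}+2\psi_x/x-2\psi/x^2)+xb_1(x)\psi_x+b_0(x)\psi
\]
with $b_0,b_1$ smooth and even. In terms of $\psi/x$, this is a regular elliptic operator on the radial functions in the unit ball of $\Rbb^5$.
To display its symmetry, we linearize the second equation of \eqref{sym} and use the static equations. The result is
\[
\frac E{N\beta^2}\xi_{tt}+\frac1N\Bigl(\frac{N^2}\beta\dot F\Bigr)_x+N(e_{AR}\dot A+e_{RR}\xi)+\mathcal V\xi=0,\qquad \dot F(1)=0,
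\]
where $\dot F=-e_{AA}\dot A-e_{AR}\xi$, and $\mathcal V$ involves no second derivatives of the law. So $\Ls$ is self-adjoint with respect to
$\int_0^1E\xi^2/(N\beta^2)\,dx$, and its quadratic form is
\begin{equation}\label{form}
\int_0^1\bigl[N(e_{AA}\dot A^2+2e_{AR}\dot A\xi+e_{RR}\xi^2)+\mathcal V\xi^2\bigr]dx .
\end{equation}
The eigenvalues are simple and tend to $+\infty$, and the Fredholm alternative holds for smooth odd functions.

If the ball is non-degenerate, then $\Ls_2$ is injective on $\{\dot\Sigma(1)=0\}$. As it is a compact perturbation of $\lambda\partial_x$, it is an
isomorphism from the even $C^k$ functions vanishing at $1$ to the odd $C^{k-1}$ functions. The implicit function theorem, applied to
$\Sigma_x+f_2/x=0$ with $\chi=0$, now gives the neighborhood $\Uc$ and the static balls $(A_\rho,B_\rho,N_\rho)$. The same equation shows that they are
smooth and depend continuously on $\rho$ in $C^\infty$.

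Fix a positive eigenvalue $\omega_0^2$ with eigenfunction $\psi_1$, and let $(A_1,B_1)$ be the corresponding $(\dot A,\dot B)$. By \eqref{disp} and
uniqueness for the eigenvalue equation, $(A_1,B_1)$ vanishes nowhere. Also $A_1(0)=B_1(0)$, and the boundary condition forces $B_1(1)\ne0$. Choose a compact interval
$I_0\subset(0,1)$ on which $B_1\ne0$, and an even cutoff $\eta_0\ge0$, $\eta_0\not\equiv0$, supported in $\pm I_0$. We add
\[
\nu\,\eta_0(x)\Bigl(A-A_\rho-\frac{A_1}{B_1}(B-B_\rho)\Bigr)^2
\]
to the law. This changes neither the static ball nor the chosen mode. By \eqref{form}, every other eigenvalue is strictly increasing in $\nu$.
Indeed, a mode with $\dot A=A_1\dot B/B_1$ on an interval solves there the same first order equation as the chosen mode, and hence has the same eigenvalue.
Avoiding countably many $\nu$, we can arrange that
\begin{equation}\label{nonres}
j^2\omega_0^2\text{ is not an eigenvalue for }j=0,2,3,\ldots
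\end{equation}
Next, we add a small multiple of $(A-B-A_\rho+B_\rho)^3$. This leaves the ball and its modes unchanged but changes $c_A$, so we can also arrange that
$\alpha\ne0$ at the center of the ball.

\subsection{Exact periodic solutions}
We first solve \eqref{ell}-\eqref{red} by a formal Lindstedt series in an amplitude $\varepsilon$, with frequency
$\omega=\omega_0+\omega_2\varepsilon^2+\cdots$. The terms of order $\varepsilon^n$ in $(\Sigma,\chi)$ are sums of
$(\Ls_1\psi_{nj}\cos j\omega t,\ \chi_{nj}\sin j\omega t)$ over $0\le j\le n$ with $n-j$ even, and $\psi_{11}=\psi_1$. This form is consistent because the equations are
invariant under $(t,\chi)\mapsto(-t,-\chi)$. The first equation of \eqref{red} determines $\chi_{nj}$ from $\psi_{nj}$. The second then becomes
\[
(\Ls-j^2\omega_0^2)\psi_{nj}=\text{known terms}+2\delta_{j1}\omega_0\omega_{n-1}\psi_1,\qquad \Ls_1\psi_{nj}(1)=0,
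\]
for $n\ge2$. It is solvable for $j\neq1$ by \eqref{nonres}, and for $j=1$ by the choice of $\omega_{n-1}$.

The resulting $A,B,N$ are formal power series in $y=\varepsilon\cos\omega t$ and $\varepsilon^2$. By Borel's lemma, we realize them as smooth functions of
$(x,y,\varepsilon^2)$, even in $x$ and with $N=1$ at $x=1$. We do the same for $\omega(\varepsilon^2)$ and for the total mass $m_1(\varepsilon^2)$, which is formally constant in time.
A function is called \emph{flat} if it vanishes to infinite order at $(y,\varepsilon^2)=0$.
We now make flat corrections so that the following identities, which hold formally, hold exactly:
\begin{gather}
\partial_y\log A=N(R_y/N)_x/R_x,\qquad A=B\ \text{ at }x=0,\label{kin}\\
R_x/A=\Gamma_1:=\bigl(1+\omega^2(\varepsilon^2-y^2)R_y^2-2m_1/R\bigr)^{1/2}\ \text{ at }x=1.\label{kinb}
\end{gather}
Since $R_y\ne0$ at $x=1$, we can add a flat multiple of $x^2-1$ to $N$ so that $R_yN_x=R_x\partial_y\log\Gamma_1$ there. Then $R_x/\Gamma_1$ solves the differential equation in \eqref{kin} at
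$x=1$, and $B$ solves it at $x=0$. We correct $A|_{y=0}$ by a flat function so that it has these values at $x=0,1$, and we redefine $A$ by integrating \eqref{kin}.

For each small $\varepsilon>0$, we now have a smooth periodic metric. By \eqref{kin}, it satisfies $U_x=\Gamma A_t/N$, which says that its Einstein tensor is diagonal. Write this tensor as
$8\pi\operatorname{diag}(\hat\rho,\hat p,\hat q,\hat q)$. Because $y_t^2=\omega^2(\varepsilon^2-y^2)$ and $y_{tt}=-\omega^2y$, its entries are smooth functions of
$(x,y,\varepsilon^2)$, and they differ from $\rho,p,q$ by flat functions. For $|y|\le\varepsilon$, they have three exact properties. First, $\hat p=\hat q$ at the center. Second, $\hat p=0$ at $x=1$, since
the mass is constant there by \eqref{kinb}. Third, the Bianchi identity gives
\[
(\hat\rho AB^2)_y=-\hat pB^2A_y-2\hat qABB_y .
\]
Hence the flat functions
\[
\varrho_0=\hat\rho-\rho,\qquad \varrho_1=-(\hat\rho+\hat p)/A-\rho_A,\qquad \varrho_2=-2(\hat\rho+\hat q)/B-\rho_B
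\]
satisfy $\partial_y\varrho_0=\varrho_1A_y+\varrho_2B_y$ for $|y|\le\varepsilon$, and $\varrho_2=2\varrho_1$ at $x=0$ for these $y$. After subtracting
$(\varrho_2-2\varrho_1)|_{x=0}$ from $\varrho_2$, the last relation holds for all $y$.

Denote the functions just constructed by $\hat A,\hat B$. For $(x,A,B)$ near the static ball, define $\mathsf y(x,A,B)$ implicitly by
\[
A_1\bigl(A-\hat A(x,\mathsf y)\bigr)+2B_1\bigl(B-\hat B(x,\mathsf y)\bigr)=0 .
\]
Let $\eta_1\in C_c^\infty(\Rbb)$ equal $1$ near $[-1,1]$. We add to the law the function
\[
\eta_1(\mathsf y/\varepsilon)\,\bigl[\varrho_0+\varrho_1(A-\hat A)+\varrho_2(B-\hat B)\bigr]_{y=\mathsf y},
\]
multiplied by a fixed even cutoff equal to $1$ near the static ball. At $x=0$ and near the static state, it depends only on $A+2B$, so it belongs to $\Lc$.
By flatness, it tends to zero in $\Lc$ as $\varepsilon\to0$. Along the periodic metric, its value and its $(A,B)$-gradient are $\varrho_0$ and $(\varrho_1,\varrho_2)$. The metric is therefore an exact
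solution of \eqref{ein}-\eqref{bc} for the new law. We fix $\varepsilon$ small, denote this solution by $\bar w$, and let $\tau=2\pi/\omega$.

\subsection{An attracting characteristic}
For $|x|\in I_0$, we have $\hat B_y\ne0$, so the solution lies on a graph $A=\mathsf A(x,B)$. Adding $b(x,B)(A-\mathsf A(x,B))^2$ to the law preserves the solution and changes
$c^2$ along it by $2A^2b/(\rho+p)$. An even $\tau$-periodic function of $t$ is a smooth function of $y$, and hence of $B$. We can therefore make any small change of $\bar\lambda$ that is
$\tau$-periodic, even in $t$ and in $x$, and supported in $|x|\in I_0$.

Let $\Phi(t)$ be the time at which the pass starting at time $t$ ends. Then $\Phi(t+\tau)=\Phi(t)+\tau$. Replacing $1/\bar\lambda$ by $1/\bar\lambda+\nu\eta_0(x)$ gives maps
$\Phi_\nu$ that are strictly increasing in $\nu$. For $\nu$ in any given interval, there are integers $i,j\ge1$ for which
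\[
\Phi_\nu^j(t)=t+i\tau
\]
has infinitely many solutions $(\nu,t\bmod\tau)$. If the rotation number is not constant on the interval, then every $t$ occurs, by the intermediate value theorem.
If it is constant, then it is rational, because it is strictly increasing at irrational values \cite[\S11.1]{KH}, and then every $\nu$ occurs.

The map $\iota(t,x)=(-t,-x)$ permutes the characteristics and reverses their orientation. A closed characteristic that is invariant under $\iota$ must contain one of the four fixed points of
$\iota$ on the torus. By monotonicity, the characteristic through a given point closes up with type $(i,j)$ for at most one $\nu$. Hence, for some arbitrarily small $\nu$, there is a closed characteristic
$\gamma$ that is disjoint from $\iota\gamma$.

The images of $\gamma$ under $t\mapsto-t$ and under $x\mapsto-x$ are transversal to $\gamma$. We can thus pick a point of $\gamma$ over the interior of $I_0$ whose three reflections do not lie on $\gamma$. Near this point and its reflections,
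we make a change of $\bar\lambda$ that vanishes on $\gamma$ and alters $\oint_\gamma\bar\lambda_x\,dt$. In this way we make the integral non-zero. It has opposite signs on $\gamma$ and $\iota\gamma$, so one of them is attracting.
This proves Proposition \ref{per}.

\section{Perturbations of periodic solutions}

In this section and the next, $\rho$ and $\bar w$ are as in Proposition \ref{per}, and all constants may depend on them. A \emph{background} characteristic is an integral curve of
$\bar D=\partial_t+\bar\lambda\partial_x$. Along any characteristic, of $w$ or of the background, we set
\[
J(t)=\exp\int_0^t\bar\lambda_x\,dt .
\]
Let $(i,j)$ be the type of the closed background characteristics, let $G=\Phi^j-i\tau$, and define $\kappa>0$ by
\[
e^{-\kappa i\tau}=\min\{\,dG/dt : G(t)=t\,\}.
\]
From now on, $\gamma$ is a closed background characteristic that attains this minimum. Over a background pass starting at time $t$, the function $J$ is multiplied by
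$(d\Phi/dt)\,\bar\lambda(\Phi(t),1)/\bar\lambda(t,1)$. So Lemma \ref{circle} gives
\begin{equation}\label{Jb}
J(t')/J(t)\le Ce^{\kappa(t-t')},\qquad t'\le t,
\end{equation}
on every background characteristic.

\subsection{The equation for the primitive}
Let $\Psi$ be a normalized primitive of $\lambda_0c/A$. By \eqref{prim}-\eqref{red}, $\chi_t=(e^\ell\Psi)_x-f_3/x$ with $f_3\in\Ic^2$. Hence
$\varphi=-\int_x^1\chi\,dy$ satisfies
\begin{equation}\label{phit}
\varphi_t=e^\ell\Psi+\int_{|x|}^1f_3\frac{dy}y .
\end{equation}
The primitive of $w$ with mean zero is $\zeta=xr+\varphi$, and $\zeta_t+\lambda(w+\Sigma)=\lambda(f_2-f_1)+\varphi_t$. Subtracting the same equation for $\bar w$, we get
\[
Dz=[e^\ell\Psi]-\lambda[\Sigma]-[\lambda](\bar w+\bar\Sigma)+[\lambda(f_2-f_1)]+\int_{|x|}^1[f_3]\frac{dy}y,
\]
where $[f]=f-\bar f$. At $x=0$, we have $e^\ell d\Psi=\lambda\,d\Sigma$, $\bar w+\bar\Sigma=0$ and $df_i=0$. The only local term that is linear in $v$ and whose coefficient does not vanish there is therefore
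$e^{\bar\ell}\bar\Psi[\ell]$, and we write it as an integral using \eqref{ell}. Thus, with bounded coefficients $k_1(t,x)$ and $k_2(t,x,y)$,
\begin{equation}\label{zeq}
Dz=xk_1\cdot v+O(|v|^2)+\int_{|x|}^1\Bigl(k_2\cdot v+\frac{O(|v|^2)}y\Bigr)dy .
\end{equation}
The linearized equation is
\begin{equation}\label{zlin}
\bar Dz=\mathcal Az:=xk_1\cdot\dot v+\int_{|x|}^1k_2\cdot\dot v\,dy,
\end{equation}
where $\dot v$ is obtained from $z$ by solving the linearized constraints. By Appendix \ref{calc}, $|\dot v|\le CZ/|x|$, so $|\mathcal Az|\le CZ(1+|\log|x||)$. This bound is integrable along characteristics.
Hence \eqref{zlin} is well posed for continuous periodic $z$, and over one period a source bounded by a function $f(x)$ contributes at most $C\norm f_{L^1}$. Constants are solutions. We let
$\Mc:X\to X$ be the solution operator from time $0$ to time $\tau$.

\begin{lem}\label{floq}
The essential spectral radius of $\Mc$ is at most $e^{\kappa\tau}$.
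\end{lem}
\begin{proof}
Call a term \emph{regular} if it maps bounded $z$ to Lipschitz functions on $\{\eta\le|x|\le1\}$ for each $\eta>0$. The terms $\dot Y$, $\dot\ell$ and $\dot\varphi$ are regular.
Modulo regular terms, $x\dot r=z$ and $x\dot s=z(t,-x)$, and \eqref{phit} gives $\bar D\dot\varphi=\bar\lambda\dot s$. So, by Lemma \ref{action},
\[
\mathcal Az=-(\bar\lambda_x+\bar D\log\bar\Theta)z+k_3(t,x)z(t,-x)+\text{regular terms},
\]
with $k_3$ smooth for $x\neq0$. The first term alone generates a period map $\Mc_0$, and $\norm{\Mc_0^n}\le Ce^{\kappa n\tau}$ by \eqref{Jb}. It suffices to show that the other two terms make compact contributions to Duhamel's formula.

Cutting them off near $x=0$ at scale $\eta$ changes the operator norm by $O(\eta|\log\eta|)$. After this, the regular terms are compact by the Arzel\`a-Ascoli theorem. For the reflected term, label the background characteristics by
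their initial points $x'$, and write $\hat z(t,x')$ for $z$ along them. Bounded families of solutions are equicontinuous in $t$ in these coordinates. The contribution has the form
\[
\int_0^\tau k_4(t,x')\,\hat z(t,x''(t,x'))\,dt,
\]
where $k_4$ is continuous and $x''(t,x')$ is the label of the mirror point. The function $x''$ is $C^1$, and $\partial_tx''\ne0$, since characteristics are transversal to their mirror images. Freezing the first argument of $\hat z$ on short time intervals makes a small error in operator norm.
Taking $x''$ as the variable of integration then gives finitely many integral operators whose kernels depend continuously on $x'$ in $L^1$. These are compact.
\end{proof}

\begin{lem}\label{low}
Let $a>0$ be small, $n\tau\le t\le(n+1)\tau$ and $Z(n\tau)\le b\le1/2$. If $|v|\le a$ on $[n\tau,t]\times[-1,1]$, then $Z(t)\le Cb$. If also $|u|\le a$ there, and $t=(n+1)\tau$, then
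\[
\norm{z(t)-\Mc z(n\tau)}_X\le Cab\log(1/b).
\]
\end{lem}
\begin{proof}
Let $\hat Z$ be the supremum of $Z$ over a subinterval of length $\tau'$. There $|v|\le\min(a,C\hat Z/|x|)$. The square of this bound has integral at most $Ca\hat Z$, and so, by Fubini's theorem, does the quadratic integral term in \eqref{zeq}.
Integrating \eqref{zeq} along characteristics shows that $\hat Z$ exceeds the initial value of $Z$ by at most $C(\tau'|\log\tau'|+a)\hat Z$. Taking $\tau'$ small and iterating gives the first claim.

For the second, $V-\bar V-\dot V$ solves the linearized constraints with a source $O(|v|^2)=O(ab/|x|)$. By Appendix \ref{calc} and \eqref{ell}, $|v-\dot v|\le Cab/|x|$. Also $|(D-\bar D)z|\le C|v||u|$. So
$\bar Dz-\mathcal Az$ is bounded by a function of $x$ whose integral is at most $Cab\log(1/b)$.
\end{proof}

\subsection{Equations for the derivatives}
Let $y_1=(W-\bar W)/\bar\lambda_0$ and $y_2=(W-\bar W)_x/\bar\lambda_0$. We subtract the equations \eqref{Weq} for the two solutions and use \eqref{coef} for $\bar w$. The derivatives of a barred quantity along the two families of characteristics differ by
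$O(|v|)$. For $x\ne0$, this gives
\begin{equation}\label{y1}
y_1=\bar\Theta u+O\bigl(|v|(1+|u|)\bigr),\qquad
y_1'=-2\frac{J'}Jy_1-\frac{\bar\alpha}{\bar\Theta}\frac{y_1^2}x+O\Bigl(\frac{|v|(1+y_1^2)}{|x|}\Bigr).
\end{equation}
If $|u|,|v|\le a\le1$ on $[-|x|,|x|]$, then Lemma \ref{point} gives in the same way
\begin{equation}\label{y2}
y_2=\bigl(\bar\Theta+O(a)\bigr)u_x+O\Bigl(\frac a{|x|}\Bigr),\qquad
y_2'=\Bigl(-3\frac{J'}J+O\Bigl(\frac a{|x|}\Bigr)\Bigr)y_2+O\Bigl(\frac a{x^2}\Bigr).
\end{equation}
Near the center, we use \eqref{weq} instead. With $\Delta=\Xi-\bar\Xi$, it gives
\[
Du=(\Qc-\bar\Qc)[\bar\Xi,\bar\Xi/x]+2\Qc[\Delta,\bar\Xi/x]+\Qc[\Delta,\Delta]/x-(\lambda-\bar\lambda)\bar w_x ,
\]
where $\bar\Xi/x$ is smooth. Suppose in addition that $|u_x|\le a'$ on $[-|x|,|x|]$, with $a'\ge a$, and let $K=\min(a/|x|,a')$. Lemma \ref{point} gives $|\Delta|\le Ca$,
$|\Delta_x|\le Ca'$ and $|\Delta/x|+|v_x|\le CK$. Hence
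\begin{equation}\label{core}
|Du|\le C(1+K)a,\qquad |Du_x|\le C(1+K)a' .
\end{equation}
Finally, by \eqref{compat},
\begin{equation}\label{jump}
|u(-1)-u(1)|\le CZ,\qquad |u_x(-1)-u_x(1)|\le C\norm u_{L^\infty},
\end{equation}
the second bound holding when $\norm u_{L^\infty}\le1$.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The pulse}
Fix $k\ge3$. We assume that $\bar\alpha(t,0)>0$; in the other case, the signs of the pulse and of $W$ below are reversed. Shift the origin of time so that $\gamma$ starts at a point $x_0\in(-1,0)$. Let $t_n$, $n\ge0$, be the times at which $\gamma$
crosses the center, and set
\[
\mu_n=\frac{\bar\alpha}{\bar\Theta}(t_n,0)\,\bar\Theta(0,x_0)\,J_\gamma(t_n)^{-2}.
\]
Then $\mu_{n+j}=e^{2\kappa i\tau}\mu_n$, and we use this to extend $\mu_n$ to $n\in\Zbb$. Consider the least $n$ with $\mu_n\ge1$ and its translates by multiples of $j$. They provide a $\delta\in(0,1/4)$ and arbitrarily large $n_*$ such that
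\[
(1+2\delta)\mu_n\le(1-2\delta)\mu_{n_*}\qquad\text{for all }n<n_* .
\]
For such an $n_*$, define a large number $L$, together with $h_0$ and $a_0$, by
\begin{equation}\label{tune}
h_0=e^{-2L/(k+3)},\qquad a_0=h_0^{k+1},\qquad a_0L\mu_{n_*}=1+2\delta .
\end{equation}
With a small $\theta>0$, to be chosen, we put
\[
a(t)=a_0e^{2\kappa t},\qquad h(t)=h_0e^{-\kappa t},\qquad S=e^{\theta L},\qquad d(t)=h(t)S^2 .
\]
Here $a$ and $h$ will be the slope and the width of the pulse. The region $|x|\le d(t)$ is called the \emph{core}.

We will choose $\theta$ first and then let $n_*$, and with it $L$, tend to infinity. The symbol $o(1)$ refers to this limit. Constants $C$ are independent of $\theta$ and $L$, and constants $C_\theta$ are independent of $L$.
Let $t_*=t_{n_*}$ and $d_*=d(t_*)$. Since $ah^2=e^{-2L}$ and $a(t_*)L$ is comparable to $1$, we have, for $t\le t_*$,
\[
aL\le C,\qquad h\ge e^{-L},\qquad Ld=o(1),\qquad \kappa t_*\le L,\qquad \log(1/d_*)=(1-2\theta+o(1))L .
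\]
A characteristic makes $O(L)$ passes in this time, and the sum of $aL$ over these passes is bounded. Let $T_*<t_*$ be the time at which $\gamma$ reaches $x=-3d_*$ in pass $n_*$.

Fix $\phi\in C_c^\infty(-1,1)$ whose derivative $\phi_1$ satisfies $|\phi_1|\le\phi_1(0)=1$. We consider $k$-compatible data of the form
\begin{equation}\label{pulse}
u(0,x)=a_0\,\phi_1\Bigl(\frac{x-x_0}{h_0}\Bigr)+\psi(x),\qquad \norm\psi_{C^k}\le C_\theta a_0h_0 .
\end{equation}
Note that $\norm{u(0)}_{C^k}=o(1)$. Characteristics that start within $h_0$ of $x_0$ are called \emph{pulse characteristics}.

\subsection{Bounds on the derivatives}\label{high}
In this subsection, we assume that the solution exists on $[0,T')$, where $T'\le T_*$, and that
\begin{equation}\label{B0}
Z\le ahS\quad\text{on }[0,T').
\end{equation}
By Lemma \ref{point}, the integral of $|v|$ over a pass is $O(ahSL)=O(hS)$. So each pass stays within $O(hS)$ of the background pass with the same initial point, and the increments of $\log J$ along the two differ by $O(hS)$.
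Since $Lh_0S=o(1)$, Lemma \ref{circle} shows that \eqref{Jb} holds on all characteristics of $w$.

Over $j$ passes, the time lag $\mathsf l$ between a pulse characteristic and $\gamma$ becomes at most
$e^{-\kappa i\tau}(1+C\mathsf l)\mathsf l+ChS$. By induction, pulse characteristics stay within $O(LhS)=o(d)$ of $\gamma$, and $J=(1+o(1))J_\gamma$ on them.

Let $T_1<T_*$ be the last time at which the background characteristic through $(T_*,-2d_*)$ is at $x=-1/2$. Let $\mathsf x(t)$ be the characteristic of $w$ through $(T_1,-1/2)$. Within $t<T'$, we define
\[
\Rc=\{t\le T_1\}\cup\{t>T_1,\ |x|\le|\mathsf x(t)|\}.
\]
This set contains the core. With each point $(t,x)$, it contains the interval $\{t\}\times[-|x|,|x|]$ and the backward characteristic. The pulse characteristics lag behind $\mathsf x$, so they lie outside $\Rc$ for $t>T_1$.

\begin{prop}\label{boot}
There exists a constant $C_1$ such that, for $\theta$ small and $L$ large, \eqref{B0} implies that
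\begin{equation}\label{B1}
|u|\le C_1a\quad\text{and}\quad|u_x|\le aS/h\quad\text{in }\Rc,
\end{equation}
and that $|v|\le Ca$ on all of $[0,T')\times[-1,1]$.
\end{prop}
\begin{proof}
The bounds \eqref{B1} hold strictly at $t=0$. We assume them up to some time and improve them. Constants $C'$ may depend on $C_1$, but not on $\theta$ or $L$. We may suppose that $\theta L\ge1$.

\emph{The core.} By Lemma \ref{point}, $|V-\bar V|\le C'a$ in the core, and $|v|\le CZ/d\le Ca/S$ outside it. The perturbations of $A-B$ and $\chi$ are bounded by $C'a\min(|x|S/h,\,1,\,hS/|x|)$, so
$|\ell-\bar\ell|\le C'(a+a^2\theta L)\le C'a$. Thus $|v|\le C'a$ everywhere. Let
\[
\Ec=S^{-1}+d+\theta aL .
\]
The sum of $\Ec$ over all passes of a characteristic is at most $C\theta$ for $L$ large. Since
\[
\int_{|x|\le d}\min(a/|x|,aS/h)\,dx\le Ca\log S=C\theta aL,
\]
the bounds \eqref{core} show that, while a characteristic crosses the core,
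\begin{equation}\label{cross}
\text{$u$ varies by at most $C'\Ec a$, and $u_x$ by at most $C'\Ec aS/h$.}
\end{equation}

\emph{One pass.} Consider a pass that starts at time $t'$. Let $P=(J(t)/J(t'))^2\bar\Theta u$, and let $P_-$ be its initial value. Let $\alpha_->0$ be the value at $x=0$ of
$(J(t')/J(t))^2\bar\alpha/\bar\Theta$, computed along the background pass with the same initial point. Outside the core, \eqref{y1} and \eqref{B0} show that
$\tilde P=(J(t)/J(t'))^2y_1$ differs from $P$ by $O(a(1+|P|)/S)$ and satisfies
\begin{equation}\label{Peq}
\tilde P'=-\frac{\alpha_-+O(|x|+S^{-1})}x\,\tilde P^2+O\Bigl(\frac{ahS}{x^2}\Bigr).
\end{equation}
This does not use \eqref{B1}. The last term has integral $O(a/S)$ outside the core.

We call $\alpha_-P_-L$ the \emph{load} of the pass. Suppose that $|P_-|\le C'a$ and that the load is at most $1-\delta$. The equation $P_0'=-\alpha_-P_0^2/x$ has the even solution
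\[
P_0(x)=\frac{P_-}{1-\alpha_-P_-\log(1/|x|)},
\]
and $|P_0|\le|P_-|/\delta$ for $|x|\ge e^{-L}$. Hence the integral of $|P_0/x|$ outside the core is at most $C'$. We compare $\tilde P$ with $P_0$ by Gronwall's inequality on the incoming part, use \eqref{cross} in the core, and compare again on the outgoing part.
The points of entry and exit have the same modulus up to a factor $1+O(d)$. We obtain
\begin{equation}\label{onepass}
|P-P_0|\le C'\Ec a\quad\text{outside the core}.
\end{equation}
In particular, $P=P_-+O(C'\Ec a)$ at the end of the pass. Whatever the load, \eqref{onepass} holds on $x\le-\eta$ for each fixed $\eta>0$. On the incomplete pass that starts at $t=0$, we have $aL\le1/S$, so $P$ is constant there up to the same error.

\emph{The bound on $u$.} We add up these errors and the jumps \eqref{jump}. By \eqref{Jb}, an error made at time $t'$ is amplified by at most $Ca(t)/a(t')$ at time $t$. As long as the earlier loads are at most $1-\delta$, we therefore have
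\begin{equation}\label{sum}
P_-=J^{-2}\,(\bar\Theta u)|_{t=0}+O(C'\theta a)
\end{equation}
at the start of each pass. For the pulse characteristic starting at $x$, the load of pass $n$ is thus
\begin{equation}\label{load}
a_0L\mu_n\,\phi_1\Bigl(\frac{x-x_0}{h_0}\Bigr)+O(C'\theta),
\end{equation}
and for every other characteristic it is $O(C'\theta)$. By \eqref{tune} and the choice of $n_*$, induction shows that, for $\theta$ small, all loads are at most $1-\delta$, except those of the pulse characteristics in pass $n_*$. The exceptional passes meet $\Rc$ only where $x\le-1/2$.
Now \eqref{Jb}, \eqref{cross}, \eqref{onepass} and \eqref{sum} give $|u|\le(C/\delta+C'\theta)a$ in $\Rc$. We choose $C_1=4C/\delta$ and then $\theta$ small. This improves the first bound in \eqref{B1}.

\emph{The bound on $u_x$.} Along a characteristic in $\Rc$, the relations \eqref{y2}, \eqref{jump} and \eqref{cross} give, for each pass and the jump that follows it,
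\[
\Bigl(\frac{J(t)}{J(t')}\Bigr)^3|\bar\Theta u_x|(t)\le e^{C'aL}\bigl(|\bar\Theta u_x|(t')+C'\Ec aS/h\bigr).
\]
The product of the factors $e^{C'aL}$ over all passes is at most $C'$. Since $a/h$ grows like $e^{3\kappa t}$ and $|u_x(0)|\le Ca_0/h_0$, the bound \eqref{Jb} yields
$|u_x|\le C'(S^{-1}+\theta)aS/h$. This improves the second bound.
\end{proof}

We now fix $\theta$ so small that Proposition \ref{boot} holds, the error in \eqref{load} is less than $\delta$, and $(1+\delta)(1-2\theta)>1$.

\subsection{Choice of the initial data}

\begin{prop}\label{shoot}
For $L$ large, there exist $k$-compatible data of the form \eqref{pulse} whose solution satisfies \eqref{B0} with $T'=\min(T,T_*)$, where $T$ is its life span.
\end{prop}
\begin{proof}
By Lemma \ref{floq}, we can choose $\Lambda\in(e^{\kappa\tau},e^{(1+\theta/2)\kappa\tau})$ so that the circle of radius $\Lambda$ misses the spectrum of $\Mc$. Then $X=X_+\oplus X_-$, with invariant summands and $\dim X_+<\infty$. For suitable equivalent norms and some $\eta>0$,
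\[
\norm{\Mc z}\ge(1+2\eta)\Lambda\norm z\ \text{ on }X_+,\qquad \norm{\Mc z}\le(1-2\eta)\Lambda\norm z\ \text{ on }X_- .
\]
We write $z_\pm$ for the components of $z$. Let $b_n=K_0a_0h_0\Lambda^n$, with $K_0$ independent of $L$. Because $\kappa t_*\le L$,
\begin{equation}\label{bn}
b_n\le K_0\,a(n\tau)h(n\tau)S^{1/2}\qquad\text{for }n\tau\le t_* .
\end{equation}

By Lemma \ref{data}(i), there is a linear map $\mathsf z\mapsto\psi_{\mathsf z}$ from $X_+$ to the kernel of $d\Cc_k$ at $\bar w(0)$, such that the primitive of $\psi_{\mathsf z}$ has $X_+$ component $\mathsf z$.
For $\norm{\mathsf z}\le2b_0$, add $\psi_{\mathsf z}$ and the bump in \eqref{pulse} to $\bar w(0)$. The bump affects $\Cc_k$ only through $V(1)$, so by Lemma \ref{point} the resulting value of $\Cc_k$ is $O(a_0h_0+b_0^2)$.
The implicit function theorem gives a correction of this size, continuous in $\mathsf z$, that makes the data $k$-compatible. They have the form \eqref{pulse}, and
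\[
\norm{z_+(0)-\mathsf z}\le C_\theta a_0h_0,\qquad \norm{z_-(0)}\le C_\theta b_0 .
\]
We choose $K_0$ so that the first bound is less than $b_0/2$, and rescale the norm of $X_-$ so that $\norm{z_-(0)}\le b_0$.

Suppose that \eqref{B0} holds up to time $n\tau$, that $\norm{z_\pm(n\tau)}\le b_n$, and that $(n+1)\tau<T_1$. Proposition \ref{boot} and Lemma \ref{low} give $Z\le C_\theta b_n$ during the next period for as long as \eqref{B0} holds. By \eqref{bn}, this improves \eqref{B0}.
So \eqref{B0} persists, the solution exists through that period by Proposition \ref{lwp}, and
\[
\norm{z((n+1)\tau)-\Mc z(n\tau)}\le C_\theta\,a(n\tau)L\,b_n .
\]
Let $n_1$ be the largest $n$ for which $(n+1)\tau<T_1$ and $C_\theta a(n\tau)L\le\eta$. Then $T_*-n_1\tau\le C_\theta$. For $n\le n_1$, we get
\begin{equation}\label{step}
\norm{z_-((n+1)\tau)}\le b_{n+1},\qquad \norm{z_+((n+1)\tau)-\Mc z_+(n\tau)}\le\eta b_n .
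\end{equation}

Let $\Omega_{-1}=\{\norm{\mathsf z}<2b_0\}$ and $\Omega_n=\{\mathsf z\in\Omega_{n-1}:\norm{z_+(n\tau)}<b_n\}$. We claim that, for $0\le n\le n_1$, we have $\overline\Omega_n\subset\Omega_{n-1}$, and the map $\mathsf z\mapsto z_+(n\tau)$ has non-zero degree over $0$ on $\Omega_n$.
For $n=0$, this follows from $\norm{z_+(0)-\mathsf z}<b_0/2$. If it holds for $n$, then $\norm{z_+(n\tau)}=b_n$ on $\partial\Omega_n$. There, by \eqref{step}, every point of the segment from $\Mc z_+(n\tau)$ to $z_+((n+1)\tau)$ has norm greater than $b_{n+1}$.
Homotopy invariance and excision give the claim for $n+1$.

Thus $\Omega_{n_1}$ is not empty, which is trivially true if $X_+=0$. Take $\mathsf z$ in it. Only $C_\theta$ periods remain before $T_*$. Proposition \ref{boot}, the first part of Lemma \ref{low} and \eqref{bn} give $Z\le C_\theta ahS^{1/2}$ on them, so \eqref{B0} persists up to $\min(T,T_*)$.
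\end{proof}

\subsection{Blow-up}\label{blow}
Consider the solution from Proposition \ref{shoot}, and suppose that $T>T_*$. By \eqref{tune} and \eqref{load}, pass $n_*$ of the characteristic from $x_0$ has load $\alpha_-P_-L\ge1+\delta$. This pass reaches $x=-4d_*$ before $T_*$.
Fix $\eta>0$ so small that the numerator in \eqref{Peq}, as well as $\bar\alpha$, is positive for $|x|\le2\eta$. At $x=-\eta$, we have $\tilde P=(1+o(1))P_-$.

Subtract from $\tilde P$ the integral of the last term in \eqref{Peq}, which is $o(P_-)$, and call the result $\hat P$. It is increasing on $[-\eta,-4d_*]$, and
\[
-(1/\hat P)'\ge\bigl(\alpha_--C|x|-o(1)\bigr)/|x| .
\]
Integrating gives
\[
0<\frac1{\hat P(-4d_*)}\le\alpha_-L\Bigl(\frac1{1+\delta}-(1-2\theta)+o(1)\Bigr)<0 .
\]
This contradiction shows that $T\le T_*$.

On $[0,T)$, Proposition \ref{boot} gives $|v|\le C/L$, and $w$ is bounded in $C^1([-d_*,d_*])$. If $w$ were bounded everywhere, then the second equation of \eqref{Weq}, which is linear in $W_x$, and \eqref{compat} would bound $w_x$ as well.
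This would contradict Proposition \ref{lwp}. So $w$ is unbounded. By \eqref{onepass}, this can only happen on the last pass of the pulse characteristics, in the interval $-\eta\le x\le-d_*$. There \eqref{Peq} bounds $\tilde P$ from below. Hence there are points with
\begin{equation}\label{seq}
t^l\nearrow T,\qquad x^l\in[-\eta,-d_*],\qquad W(t^l,x^l)\to+\infty .
\end{equation}

\subsection{Stability of the blow-up}
Fix $L$ large. We show that solutions for nearby laws and nearby $k$-compatible data break down in the same way. By Proposition \ref{lwp}, for each $l$, all sufficiently close solutions exist up to $t^l$ and are as close as we like in $C^2$ up to that time.
Follow such a solution for a further time $\tau_1\ll d_*$, or until it ceases to exist.

Let $\lambda_+$ bound $\lambda$ on $\Oc$. In the region $|x|\le d_*-\lambda_+(t-t^l)$, the bounds \eqref{core} involve only values from that region. So $\norm w_{C^1}$ stays bounded there, and $w$ changes by $O(\tau_1)$. In the region
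$|x|\ge d_*/4+\lambda_+(t-t^l)$, equations \eqref{riem} bound the derivatives of $r$, $s$ and $Y$ along their respective transport directions, and $r=s$ at the surface. So $|V-\bar V|\le C/L+O(\tau_1)$ there. The two regions cover $[-1,1]$, and
\eqref{ell} then gives $|v|\le C/L+O(\tau_1)$ everywhere. The constants in $O(\tau_1)$ depend on $L$ but not on $l$. We fix $\tau_1$, independently of $l$, so that $|v|\le C/L$.

Along the characteristic from $(t^l,x^l)$, equation \eqref{Weq} gives $DW\ge c_1W^2-c_2$ during this time, with $c_1,c_2>0$ independent of $l$. By \eqref{seq}, if $l$ is large, then the solution cannot exist up to $t^l+\tau_1$.
As in Section \ref{blow}, $w$ is then unbounded, while it is bounded in $C^1([-d_*/2,d_*/2])$.

It follows that $|A_x|+|\chi_x|$ is unbounded away from the center, and by \eqref{ev1} so is $|A_x|+|A_t|$. The gradient of $B$ is bounded there, and $\rho_A\ne0$. So the gradient of the density is unbounded. Near the center it is bounded, by
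Lemma \ref{point} and \eqref{ev1}-\eqref{ev2}. This is conclusion (ii) of Theorem \ref{main}.

\subsection{The category argument}
For $n\ge3$, let $\Uc_n$ be the interior of the set of $\rho\in\Uc$ for which the conclusion of Theorem \ref{main} holds with $k=n$ and $\ep=1/n$. Take $\rho$ from Proposition \ref{per}, with the periodic solution close enough to the static ball, and take $L$ large.
We have found a neighborhood of $\rho$ and a $C^n$ neighborhood of the data \eqref{pulse} on which the life span is finite and conclusions (i) and (ii) hold. These neighborhoods can be taken so small that the data are within $1/n$ of the static data.
By Lemma \ref{data}(ii), the second neighborhood contains smooth compatible data for each law near $\rho$. Hence $\rho\in\Uc_n$, and $\Uc_n$ is open and dense in $\Uc$. By Baire's theorem, $\bigcap_n\Uc_n$ is a dense $G_\delta$. This completes the proof. \qed

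\section{Discussion and outlook}

The continuation principle described in \cite{AOS}, which is based on that of \cite{AO}, requires a bound on the second derivatives of the deformation. Theorem \ref{main} shows that smallness of the data, in any $C^k$ norm, does not provide this bound.
A stability theory that covers an open set of elastic materials must therefore include shocks or dissipation, or be restricted to finite times. Gravitational radiation cannot remove the obstruction, because our solutions are exactly Schwarzschild outside the body.

The theorem has limitations. Genericity is meant in the sense of Baire, among laws that may depend on the material point. We do not prove the conclusion for any law given in advance, such as a homogeneous solid or a barotropic fluid, and we say nothing about the conjecture of \cite{FS}.
The freedom to change the law is used only to produce the periodic solution. The argument of Section \ref{proof} applies to any law, including that of a liquid, that has a periodic solution as in Proposition \ref{per}.
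Finally, the data that blow up form open sets accumulating at the static ball, but we do not know whether they are dense near it.

\appendix

\section{Calculus inequalities}\label{calc}

\subsection{The constraints}
Equations \eqref{con} read
\[
xY_x=\mathsf K(x,\Sigma,\chi,Y):=(A\Gamma-B,\ 4\pi B^2\rho A\Gamma-3M).
\]
At a regular center, $\partial A/\partial B=-\Sigma_B/\Sigma_A=-2$ at fixed $\Sigma$, and $(\partial_B-2\partial_A)(\rho AB^2)=0$ because $p=q$. Hence $\partial_Y\mathsf K=-3I+x\mathsf M(x)$ along any smooth solution of the constraints, with $\mathsf M$ smooth.
Let $\mathsf U$ be a fundamental matrix of $\mathsf U_x=\mathsf M\mathsf U$. The only solution of $x\dot Y_x-\partial_Y\mathsf K\,\dot Y=f$ that is $O(1/|x|)$ is
\[
\mathsf Tf(x)=\int_0^1\sigma^2\,\mathsf U(x)\mathsf U(\sigma x)^{-1}f(\sigma x)\,d\sigma .
\]
The operator $\mathsf T$ is bounded on $C^k(I)$, on $W^{k,\infty}(I)$ and on $|x|^{-1}L^\infty(I)$, uniformly over the intervals $I$ centered at $0$.

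Take $\mathsf T$ at the static ball of $\rho_0$. The constraints become a fixed point equation for $Y$, and it is a contraction in $C^0$ when $V$ is uniformly close to its static value. When this equation is differentiated, the highest derivative of $Y$ on the right has a small coefficient.
So $Y$ is as regular as $(\Sigma,\chi)$, depends smoothly on them, and obeys the usual tame estimates. Evaluating at $x=0$ gives $A=B$.

\begin{proof}[Proof of Lemma \ref{point}]
Besides \eqref{recov}, we have
\[
x(\Sigma-\bar\Sigma)=-z_o,\qquad x(\chi-\bar\chi)=z_e-\int_0^1z_e(\sigma x)\,d\sigma .
\]
This gives the first bound for $\Sigma$ and $\chi$. Subtracting the two fixed point equations, and estimating in $L^\infty(I)$ and in $|x|^{-1}L^\infty(I)$, gives it for $Y$. The same argument in $C^1(I)$ bounds $(V-\bar V)_x$ by $C\norm u_{C^1(I)}$.
The bounds on $\Xi$ follow, since $\Xi$ is the sum of a smooth function of $(x,V)$ and a linear function of $w(\pm x)$. The bound on $\ell$ follows from \eqref{ell}, because $f_0\in\Ic^2$ and $(\bar A-\bar B,\bar\chi)=O(x)$.
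\end{proof}

\subsection{Products}
If $k\ge1$ and $f(0)=g(0)=0$, then
\begin{equation}\label{prod}
\norm{fg/x}_{W^{k,\infty}}\le C\bigl(\norm f_{W^{1,\infty}}\norm g_{W^{k,\infty}}+\norm f_{W^{k,\infty}}\norm g_{W^{1,\infty}}\bigr).
\end{equation}
Indeed, $\tilde g=g/x=\int_0^1g_x(\sigma x)\,d\sigma$ satisfies $\norm{\tilde g}_{W^{l-1,\infty}}\le\norm g_{W^{l,\infty}}$ and
$x\partial_x^k\tilde g=\partial_x^kg-k\partial_x^{k-1}\tilde g$. In Leibniz's formula for $\partial_x^k(f\tilde g)$, write the term $f\partial_x^k\tilde g$ as $(f/x)\,x\partial_x^k\tilde g$, and estimate the others by interpolation.
The same proof applies to spacetime derivatives.

\section{Local existence}\label{local}

\begin{proof}[Proof of Proposition \ref{lwp}]
By Appendix \ref{calc}, the maps that send $w$ to $V$, $\Xi$, $\ell$, $\lambda$ and $\Qc[\Xi,\Xi]/x$ preserve $W^{l,\infty}$ for $l\ge1$. On sets that are bounded in $C^1$, these norms are at most $C(1+\norm w_{W^{l,\infty}})$, by \eqref{prod}.
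On such sets the maps are also Lipschitz in $L^\infty$, because $\Xi/x$ is bounded. The classical iteration along characteristics \cite{LY} therefore applies, as follows.

By \eqref{ev2} and \eqref{red}, the formal time derivative of the right side of \eqref{wbc} is a smooth function $\mathcal B[w]$ of $V(t,1)$ and $w(t,\pm1)$. Given $w^n$ with the correct time derivatives at $t=0$ up to order $k-1$, solve
\begin{gather*}
w^{n+1}_t+\lambda[w^n]w^{n+1}_x=(\Qc[\Xi,\Xi]/x)[w^n],\\
\partial_t\bigl(w^{n+1}(t,-1)-w^{n+1}(t,1)\bigr)=\mathcal B[w^n]
\end{gather*}
with the given data. By compatibility, the derivatives of order less than $k$ are continuous across the characteristic from the corner. Since $\lambda$ is even, the values of $\partial_x^lw^{n+1}$ at $x=\pm1$ differ by terms of order less than $l$.
Integration along characteristics now bounds the iterates in $W^{k,\infty}$ for a short time and shows that they contract in $L^\infty$. The limit satisfies \eqref{weq}, hence \eqref{red} and \eqref{ev2}, and hence \eqref{wbc}.

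The $L^\infty$ estimate for differences gives uniqueness. If $\norm{w(t)}_{C^1}$ is bounded and the fields stay in a compact subset of $\Oc$, then the tame bounds and Gronwall's inequality control $\norm{w(t)}_{W^{l,\infty}}$ for $l=2,\ldots,k$ in turn.
This gives the continuation criterion and the persistence of smoothness. Continuous dependence follows by interpolating between the $L^\infty$ estimate for differences and the $W^{k,\infty}$ bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{data}]
(i) On functions of integral zero, the linearization of $V(1)$ is continuous in the $X$ norm of the primitive. No non-trivial combination of the linearized conditions \eqref{compat} has this continuity. To see this, test it on functions concentrated near $x=-1$ that isolate the highest derivative present.
So these conditions are independent of each other and of $\int w\,dx$, and the Hahn-Banach theorem gives the density.

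(ii) By (i), there is a finite dimensional space of smooth functions that $d\Cc_k$ maps isomorphically onto $\Rbb^{k+2}$. We approximate $w$ by a smooth function and, using the implicit function theorem, correct it within this space. This gives smooth $k$-compatible data for each nearby law.

Now let $w$ be smooth and $l$-compatible, where $l\ge k$. Add
\[
\nu\,\frac{(x+1)^{l+1}}{(l+1)!}\,\eta_1\Bigl(\frac{x+1}\sigma\Bigr),
\]
which tends to zero in $C^l$ as $\sigma\to0$, and restore $l$-compatibility by a finite dimensional correction as before. The defect in condition $l+1$ changes by $\nu+o(1)$, locally uniformly in $\nu$. So it vanishes for some bounded $\nu$.
Hence there are smooth $(l+1)$-compatible data as close to $w$ in $C^l$ as we like. Iterating with summable errors proves the claim.
\end{proof}

\section{The transport identity}\label{transp}

\begin{proof}[Proof of Lemma \ref{action}]
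We write $\approx$ for equality modulo linear combinations of $\dot s,\dot Y,\dot\ell$. Then
\[
\dot\chi\approx-\frac cA\dot A,\qquad \frac{\dot N}N\approx\frac{c^2}A\dot A\approx-\frac AE\dot F,\qquad \dot\Gamma\approx\frac U\Gamma\dot U .
\]
Linearizing \eqref{con} and \eqref{ev2}, we find $\dot R_t\approx-\lambda(\Gamma-cU)\dot A\approx-\lambda\dot R_x$ and
\[
D\dot m\approx4\pi R^2(\rho+p)\lambda\bigl[(\Gamma-cU)+cU-\Gamma\bigr]\dot A=0 .
\]
Thus $D\dot Y\approx0$. The linearization of \eqref{sym} is
\[
\mathsf a\dot F_t+\dot U_x+\mathsf c_{11}\dot F+\mathsf c_{12}\dot U\approx0,\qquad
\mathsf b\dot U_t+\dot F_x+\mathsf c_{21}\dot F+\mathsf c_{22}\dot U\approx0,
\]
where, using \eqref{ids},
\begin{align*}
\mathsf c_{11}/\mathsf a&=(\log|E_{FF}|)_t+AF_t/E, & \mathsf c_{12}&=-UU_x/\Gamma^2-\Gamma E_{FR},\\
\mathsf c_{22}/\mathsf b&=-\Gamma_t/\Gamma+E_RR_t/E, & \mathsf c_{21}&=\frac{2N_x}N+\Gamma E_{FR}-\frac A\Gamma\Bigl(\frac m{R^2}-4\pi R\rho\Bigr).
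\end{align*}
Since $-EE_{FF}=N^2/\lambda^2$ and $\Gamma\Gamma_x=UU_x+A\Gamma(m/R^2-4\pi R\rho)$, it follows that
\[
\mathsf c_{11}/\mathsf a+\mathsf c_{22}/\mathsf b+\lambda(\mathsf c_{12}+\mathsf c_{21})=D\log(N^2/\Gamma)-2\lambda_t/\lambda .
\]
Let $y=\sqrt{\mathsf a}\,\dot F+\sqrt{\mathsf b}\,\dot U$. Both summands are $\approx y/2$, and $y-\sqrt{\mathsf b}\,\Gamma\dot r$ is a combination of the components of $\dot Y$. Divide the two linearized equations by $\sqrt{\mathsf a}$ and $\sqrt{\mathsf b}$ and add them. This gives
\[
Dy\approx\Bigl(\frac{\lambda_t}\lambda-\frac12D\log\frac{\lambda N^2}\Gamma\Bigr)y=\Bigl(-\lambda_x+D\log\frac{\sqrt{\lambda\Gamma}}N\Bigr)y .
\]
The lemma follows, because $D\dot Y\approx0$ and $\sqrt{\mathsf b}\,\Gamma N/\sqrt{\lambda\Gamma}=\sqrt{EN/\lambda}=|x|\Theta$.
\end{proof}

\section{Circle maps}

\begin{lem}\label{circle}
Let $G$ be a smooth increasing diffeomorphism of $\Rbb$ with $G(t+\tau)=G(t)+\tau$. Suppose that $G$ has fixed points, and that the least value $\mu$ of $G'=dG/dt$ at a fixed point is less than $1$.
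If $\ep\ge0$ is small and $|t_{l+1}-G(t_l)|\le\ep$ for all $l$, then
\[
\prod_{l<n}G'(t_l)\ge C^{-1}\mu^ne^{-Cn\ep}.
\]
\end{lem}
\begin{proof}
The fixed points with $G'=\mu$ are finite in number modulo $\tau$. Surround each by a small open interval on which $G$ is a contraction. If the sequence enters such an interval, then it stays there, and its distance to the fixed point decays geometrically up to $O(\ep)$.
The estimate holds for that part of the sequence. By monotonicity, the sequence cannot jump over one of these intervals, so it is confined to a set of bounded length.

Let $K$ be the set of points outside the intervals at which $G'\le\mu$. It is closed and periodic, and it contains no fixed point, so $|G(t)-t|\ge2\eta>0$ on $K$. Let $\ep\le\eta$. If $t_l\in K$ and $G(t_l)\ge t_l+2\eta$, then induction shows that all later terms are at least $t_l+\eta$.
The other sign is symmetric. Hence the visits to $K$ are $\eta$-separated, and their number is bounded. Every remaining factor exceeds $\mu$.
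\end{proof}

\begin{thebibliography}{99}
\bibitem{ANPR} A. Alho, J. Nat\'ario, P. Pani and G. Raposo, \emph{Spherically symmetric elastic bodies in general relativity}, arXiv:2307.03146.
\bibitem{ABS} L. Andersson, R. Beig and B.G. Schmidt, \emph{Static self-gravitating elastic bodies in Einstein gravity}, Comm. Pure Appl. Math. \textbf{61} (2008), 988--1023.
\bibitem{AO} L. Andersson and T.A. Oliynyk, \emph{A transmission problem for quasi-linear wave equations}, J. Differential Equations \textbf{256} (2014), 2023--2078.
\bibitem{AOS} L. Andersson, T.A. Oliynyk and B.G. Schmidt, \emph{Dynamical compact elastic bodies in general relativity}, Arch. Ration. Mech. Anal. \textbf{220} (2016), 849--887.
\bibitem{BS} R. Beig and B.G. Schmidt, \emph{Relativistic elasticity}, Class. Quantum Grav. \textbf{20} (2003), 889--904.
\bibitem{Chr} D. Christodoulou, \emph{The formation of shocks in 3-dimensional fluids}, EMS, 2007.
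\bibitem{CK} J. Cooper and H. Koch, \emph{The spectrum of a hyperbolic evolution operator}, J. Funct. Anal. \textbf{133} (1995), 301--328.
\bibitem{CMM} R. C\^ote, Y. Martel and F. Merle, \emph{Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations}, Rev. Mat. Iberoam. \textbf{27} (2011), 273--302.
\bibitem{FS} G. Fournodavlos and V. Schlue, \emph{On ``hard stars'' in general relativity}, arXiv:1710.00754.
\bibitem{HM} Z. Hao and S. Miao, \emph{On stability analysis for steady states of the free boundary hard phase model in general relativity}, arXiv:2311.00955.
\bibitem{HX} Z. Hao and J. Xu, \emph{Linear stability and a turning point principle for barotropic liquid stars with a free boundary in general relativity}, arXiv:2610.32138.
\bibitem{JL} J. Jang and T.M. Leslie, \emph{Stability of self-similar expansions for self-gravitating hyperelastic bodies}, arXiv:2611.19102.
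\bibitem{John} F. John, \emph{Blow-up of radial solutions of $u_{tt}=c^2(u_t)\Delta u$ in three space dimensions}, Mat. Apl. Comput. \textbf{4} (1985), 3--18.
\bibitem{KSZ} M. Karlovini, L. Samuelsson and M. Zarroug, \emph{Elastic stars in general relativity: II. Radial perturbations}, arXiv:gr-qc/0309056.
\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.
\bibitem{KeMo} C. Kehle and G. Moschidis, \emph{Weakly turbulent dynamics on Schwarzschild-AdS black hole spacetimes}, arXiv:2604.12118.
\bibitem{KM} S. Klainerman and A. Majda, \emph{Formation of singularities for wave equations including the nonlinear vibrating string}, Comm. Pure Appl. Math. \textbf{33} (1980), 241--263.
\bibitem{KWYY} S. Klainerman, Q. Wang, S. Yang and P. Yu, \emph{Inevitable shock formation for 3-D compressible Euler flows}, arXiv:2608.09843.
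\bibitem{LMMT} B. Langella, A. Maspero, F. Murgante and S. Terracina, \emph{Transfer of energy for pure-gravity water waves with constant vorticity}, arXiv:2604.08343.
\bibitem{Lax} P.D. Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. \textbf{5} (1964), 611--613.
\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary value problems for quasilinear hyperbolic systems}, Duke University, 1985.
\bibitem{LP} R. de la Llave and N. Petrov, \emph{Theory of circle maps and the problem of one-dimensional optical resonator with a periodically moving wall}, Phys. Rev. E \textbf{59} (1999), 6637.
\bibitem{Mak} T. Makino, \emph{On spherically symmetric solutions of the Einstein-Euler equations}, arXiv:1410.1234.
\bibitem{MS} C.W. Misner and D.H. Sharp, \emph{Relativistic equations for adiabatic, spherically symmetric gravitational collapse}, Phys. Rev. \textbf{136} (1964), B571--B576.
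\bibitem{Park} J. Park, \emph{Spherically symmetric static solutions of the Einstein equations with elastic matter source}, Gen. Relativity Gravitation \textbf{32} (2000), 235--252.
\bibitem{RS} A.D. Rendall and F. St{\aa}hl, \emph{Shock waves in plane symmetric spacetimes}, Comm. Partial Differential Equations \textbf{33} (2008), 2020--2039.
\bibitem{Synge} J.L. Synge, \emph{Relativity: the general theory}, North-Holland, 1960.
\bibitem{WP} M. Wernig-Pichler, \emph{Relativistic elastodynamics}, thesis, arXiv:gr-qc/0605025.
\end{thebibliography}

\end{document}
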